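# The Price of Privacy in Metric Facility Location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant factor, the best approximation ratio of $\varepsilon$-differentially private algorithms for metric facility location in the super-set output model, for every number of points $n$ and every $\varepsilon\le1$. For $\varepsilon\ge(\log\log n)^2/\log n$ the answer is $\Theta(\sqrt{\log n/\varepsilon})$. The previous best algorithm had ratio $O(\log n/\sqrt\varepsilon)$. For smaller $\varepsilon$ there are three further regimes, and we prove matching bounds in each. The algorithm runs in polynomial time and allows arbitrary facility costs. The lower bound holds for $(\varepsilon,\delta)$-privacy whenever $\delta\le\varepsilon e^{-O(\sqrt{\log n})}$. For constant $\varepsilon$ we also show that the optimal ratio on Euclidean metrics is $\Theta(\log^{1/3}n)$, and that on general metrics the ratio is $\Omega(\log^{1/3}n)$ even under joint differential privacy with $\delta=\Theta(\log^{-1/3}n)$.

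## 1. Introduction

A metric space $(V,d)$ with at most $n$ points, facility costs $f_v\ge0$, and the number $m$ of clients are public. The client locations $X=(x_1,\dots,x_m)\in V^m$ are private. Let
$$\mathrm{OPT}=\min_{S\subseteq V}\Big(\sum_{v\in S}f_v+\sum_i d(x_i,S)\Big).$$
In the *super-set output* model of Gupta, Ligett, McSherry, Roth and Talwar [GLMRT], an algorithm publishes a map $\psi:V\to V$. Client $i$ uses the facility $y_i=\psi(x_i)$, and only used facilities are paid for:
$$\mathrm{cost}=\sum_{v\in\{y_1,\dots,y_m\}}f_v+\sum_i d(x_i,y_i).$$
The algorithm has *ratio* $r$ if $\mathbb E[\mathrm{cost}]\le r\cdot\mathrm{OPT}$ on every input. It is *$(\varepsilon,\delta)$-DP* if
$$\Pr[\mathcal A(X)\in E]\le e^\varepsilon\Pr[\mathcal A(X')\in E]+\delta$$
for all events $E$ and all $X,X'$ differing in one client. We write $\varepsilon$-DP when $\delta=0$.

### Previous results

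Gupta et al. obtained a ratio polylogarithmic in $n$ and the aspect ratio. Esencayi, Gaboardi, Li and Wang [EGLW] and Cohen-Addad, Esencayi, Fan, Gaboardi, Li and Wang [CEFGLW] improved this to $O(\log n/\sqrt\varepsilon)$. All these algorithms first embed the metric into a random tree, which loses a factor $\log n$.

Esencayi et al. proved a lower bound of $\Omega(1/\sqrt\varepsilon)$. Manurangsi [Man] proved a lower bound of
$$\Omega\Big(\min\Big\{\frac{\log n}{\log\log n},\sqrt{\frac{\log n}{\varepsilon}}\Big\}\Big).$$
He asked for the gap to be closed, in particular for $\varepsilon=1$. He also asked whether the lower bound extends to $\delta=m^{-\Theta(1)}$.

### New results

Throughout, $\log$ is base 2, $L=\log(2n)$, and implied constants are absolute. For $a\ge2$ put
$$h(a)=1+\frac La,\qquad W(a)=\max\Big\{1,\ \frac{a}{1+L/\log a}\Big\}.$$
Let $\alpha(n,\varepsilon)$ be the least $a\ge2$ such that $h(a)\le\varepsilon aW(a)$.

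**Theorem 1.** *Let $n\ge2$ and $0<\varepsilon\le1$.*

1. *There is a polynomial-time $\varepsilon$-DP algorithm with ratio $O(\alpha(n,\varepsilon))$ for all metrics with at most $n$ points and all facility costs.*
2. *There are a metric with at most $n$ points and facility costs such that, for all $m\ge L/\varepsilon$ and $\delta\le\varepsilon e^{-2\sqrt L}$, every $(\varepsilon,\delta)$-DP algorithm for $m$ clients has ratio $\Omega(\alpha(n,\varepsilon))$.*

We always have $\alpha=O(\sqrt{L/\varepsilon})$. Solving $h(a)=\varepsilon aW(a)$ in the ranges separated by $a=L/\log L$, $a=L$ and $a=\sqrt n$ gives the following for large $n$.

| Range of $\varepsilon$ | Optimal ratio, up to constants |
|---|---|
| $(\log L)^2/L\le\varepsilon\le1$ | $\sqrt{L/\varepsilon}$ |
| $1/(L\log L)\le\varepsilon\le(\log L)^2/L$ | $\big(L^2/(\varepsilon\log L)\big)^{1/3}$ |
| $1/n\le\varepsilon\le1/(L\log L)$ | $\sqrt{L/(\varepsilon\log(1/\varepsilon))}$ |
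| $\varepsilon\le1/n$ | $1/\sqrt\varepsilon$ |

Euclidean metrics have a different exponent.

**Theorem 2.** *For $L^{-1/3}\le\varepsilon\le1$, the optimal ratio of $\varepsilon$-DP algorithms on Euclidean metrics with at most $n$ points, in unrestricted dimension, is $\Theta((L/\varepsilon)^{1/3})$.*

Our last result concerns a weaker privacy requirement. An algorithm that outputs $(y_1,\dots,y_m)$ is *jointly* $(\varepsilon,\delta)$-DP [KPRU] if, for every $k$, the vector $(y_i)_{i\ne k}$ is $(\varepsilon,\delta)$-DP with respect to $x_k$. Every private map $\psi$ gives such an algorithm.

**Theorem 3.** *Let $0<\varepsilon\le1$. Consider the Hamming cube of dimension $D=\lfloor\log n\rfloor$, with all facility costs equal to $D$.*

1. *Every jointly $\varepsilon$-DP algorithm has ratio $\Omega(\min\{\sqrt{L/\varepsilon},\,L/\log L\})$.*
2. *There is a constant $c>0$ such that, if $m\le c\min\{(L/\varepsilon^2)^{1/3},\,L/\log L\}$, every jointly $(\varepsilon,\frac1{32m})$-DP algorithm for $m$ clients has ratio $\Omega(m)$.*

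Theorem 1 answers Manurangsi's first question. It also gives the tight ratio for $\delta=m^{-\Theta(1)}$ once $m$ is large, for example for constant $\varepsilon$ and $m=n^{\Omega(1)}$. Theorem 3(2) shows that growth polynomial in $\log n$ persists for very few clients and very large $\delta$. In that range we do not determine the exponent.

### The main idea

A random partition whose parts are only $a$ times wider than a given ball keeps the ball whole with probability $2^{-O(L/a)}$. A single partition therefore needs $a\approx L$. We instead draw $2^{O(L/a)}$ partitions and use the data to choose privately among their parts.

We show that the overhead of this choice is logarithmic in the number of parts *containing one point*. It amounts to about $L/(a\varepsilon)$ clients per optimal facility. Balancing this against $a$ gives $\sqrt{L/\varepsilon}$. A union bound over all parts would lose the gain. We avoid it by using the privacy guarantee itself to prove progress (Lemma 4(b)).

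Running times count real arithmetic operations and draws from standard distributions. $B(c,r)$ denotes a closed ball.

## 2. Two tools

### 2.1 A private covering round

Let $U\subseteq V$ be a public set of points where $\psi$ is not yet defined. Client $i$ is *waiting* if $x_i\in U$. A *covering round* takes a rate $p\le1/2$ and a public list of *candidates* $(C,v,\tau)$, each consisting of a set, a facility and a positive threshold.

> Sample each client independently with probability $p$. Examine the candidates in order. For $(C,v,\tau)$, let $N$ be the number of sampled clients currently in $C\cap U$. *Accept* the candidate with probability $\min\{1,2^{N-\tau}\}$. On acceptance, set $\psi=v$ on $C\cap U$ and remove $C$ from $U$.

An acceptance is *spurious* if $N<\tau/2$, and *genuine* otherwise. Part (a) below is the subsampled above-threshold technique of Ghazi, Kamath, Kumar, Manurangsi and Sealfon [GKKMS].

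**Lemma 4.**

(a) *The sequence of decisions is $3p$-DP.*

(b) *Before sampling, fix a candidate $(C,v,\tau)$ and a set $I$ of waiting clients located in $C$. In expectation, at most $|I|/2+\tau/(2p)$ of them are waiting after the round.*

(c) *A candidate is accepted spuriously with probability at most $2^{-\tau/2}$. If every candidate has $\tau\ge pf_v/R$, and $u$ clients are waiting initially, then the expected total cost of genuinely accepted facilities is at most $2Ru$.*

*Proof.* Fix a client $i$ and a decision sequence $o$. The sequence determines $U$ at every step. Let $P_1(o)$ and $P_0(o)$ be its probabilities given that $i$ is, and is not, sampled.

Condition on the rest of the sample. Adding $i$ cannot increase the probability of a rejection. It affects at most one acceptance in $o$, namely the one that removes $x_i$ from $U$, and it at most doubles that probability. Hence $P_1(o)\le2P_0(o)$. For $P=(1-p)P_0+pP_1$ this gives
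$$(1-p)P_0\le P\le(1+p)P_0,\qquad P_1\le2P.$$
Since $P_0$ does not depend on $x_i$ and $\ln\frac{1+p}{1-p}\le3p$, part (a) follows.

For (b), at most $\tau$ sampled clients in $C$ are waiting after the round, since otherwise the candidate would have been accepted. Using $P_1\le 2P$,
$$p|I|-\tau\le\sum_{i\in I}\Pr[i\text{ is sampled and gets assigned}]\le2p\sum_{i\in I}\Pr[i\text{ gets assigned}].$$

The first claim of (c) is immediate. For the second, a genuine acceptance has $f_v\le2RN/p$. The sum of $N$ over all acceptances is at most the number of sampled clients that were initially waiting, which has mean $pu$. ∎

### 2.2 Random partitions and covers

The next lemma is a variant of the exponential-shift partition of Miller, Peng and Xu [MPX]. Padding probabilities of this form appear in Mendel and Naor [MN].

**Lemma 5.** *Let $Y\subseteq V$ and $R>0$. One can efficiently sample a partition of $Y$ into parts of diameter at most $2R$ with the following property. For $c\in Y$ and $0\le\rho\le R/2$, the number $K$ of parts meeting $B(c,\rho)$ satisfies*
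$$\Pr[K=1]\ge2^{-8L\rho/R},\qquad \mathbb EK\le2^{8L\rho/R}.$$

*Proof.* Let $g(s)=\max\{0,2^{2L(1-s/R)}-1\}$. Draw independent standard exponentials $E_v$ for $v\in Y$. Each $x\in Y$ picks the $v$ maximizing $g(d(x,v))/E_v$, and points with the same pick form a part. The pick is within distance $R$ of $x$.

Put $w_v^\pm=g(d(c,v)\mp\rho)$ and $Z^\pm=\sum_vw_v^\pm$. For $x\in B(c,\rho)$ we have $w_v^-\le g(d(x,v))\le w_v^+$.

If some point of the ball picks $v$, then $w_v^+/E_v\ge w_u^-/E_u$ for all $u\ne v$. This has probability $w_v^+/(w_v^++\sum_{u\ne v}w_u^-)\le w_v^+/Z^-$. If $w_v^-/E_v>w_u^+/E_u$ for all $u\ne v$, then the whole ball picks $v$. This has probability at least $w_v^-/Z^+$. Summing over $v$,
$$\mathbb EK\le Z^+/Z^-,\qquad\Pr[K=1]\ge Z^-/Z^+.$$

Let $Z(s)=\sum_vg(d(c,v)+s)$ and $\lambda=2L\ln2/R$. For $s\le R/2$ we have $Z(s)\ge g(R/2)\ge n$. So $-Z'\le\lambda(Z+n)\le2\lambda Z$ almost everywhere in this range. Therefore $Z^+/Z^-=Z(-\rho)/Z(\rho)\le e^{4\lambda\rho}=2^{8L\rho/R}$. ∎

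Fix $a\ge2$ and $h=1+L/a$. A *cover of $Y$ at scale $R$* is the list of all parts of $\lceil3\cdot2^{L/a}\rceil\le2^{h+1}$ independent partitions from Lemma 5. It has the following properties.

* **(C1)** Every member has diameter at most $2R$.
* **(C2)** Every point lies in at most $2^{h+1}$ members in expectation.
* **(C3)** For every $c\in Y$ one can designate a member $C(c)$ so that $\Pr[c,x\in C(c)]\ge0.9$ for each $x\in Y$ with $d(c,x)\le R/(8a)$.

For (C3), designate a part containing $B(c,R/(8a))\cap Y$. Such a part exists with probability at least $1-e^{-3}$.

## 3. The algorithm

Let $a=\alpha(n,\varepsilon)$, $h=h(a)$ and $W=W(a)$. Then $a\ge\sqrt L$. Indeed, if $W=1$ this follows from $h\le\varepsilon a$, and if $W>1$ then $L<a\log a$. Also $a\ge\varepsilon^{-1/2}$, because $W\le a$. Consequently
$$h\ge1,\qquad \frac{h}{\varepsilon W}=O(a),\qquad\log(L/\varepsilon)=O(a).\tag{1}$$

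Define
$$\Delta(x)=\min_{v\in V}\big(d(x,v)+f_v/W\big),$$
and let $\phi(x)$ be a minimizer. The function $\Delta$ is public and 1-Lipschitz, and $f_x\ge W\Delta(x)$. If $\Delta(x)=0$, then $f_x=0$ and we set $\psi(x)=x$. The remaining points fall into classes
$$V_j=\{x:2^j\le\Delta(x)<2^{j+1}\},\qquad j\in\mathbb Z.$$
We define $\psi$ on each nonempty class by an independent run of the following procedure.

**Setup.** Divide all distances and costs by $2^j$, so that $1\le\Delta<2$ on $V_j$. Let $U=V_j$ and $Y=\{v:d(v,V_j)\le1/2\}$. Then
$$f_v\ge W/2\quad\text{for all }v\in Y.\tag{2}$$
Put
$$R_\ell=2^{-\ell/2},\qquad p_\ell=\frac{\varepsilon R_\ell^{1/3}}{60},\qquad \ell^*=\Big\lceil3\log\frac{480L}{\varepsilon}\Big\rceil,\qquad\ell_{\max}=\ell^*+1+\lceil2\log m\rceil.$$
Thus $p_\ell/R_\ell\ge8L$ for $\ell\ge\ell^*$, and $R_{\ell_{\max}}\le1/m$. We perform rounds $\ell=\ell_{\max},\dots,1,0$, so the scale $R_\ell$ increases with time.

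**Fine rounds ($\ell>\ell^*$).** Run a covering round at rate $p_\ell$ with the candidates
$$\big(B(v,R_\ell),\ v,\ p_\ell f_v/R_\ell\big),\qquad v\in Y.$$
Then, for every point of $U$ within distance $R_\ell$ of a facility accepted so far in this run, assign the point to such a facility and remove it from $U$.

**Coarse rounds ($\ell\le\ell^*$).** Draw a fresh cover of $Y$ at scale $R_\ell$. For each member $C$, let $v_C$ be its cheapest point and $f_C$ the cost of that point. Run a covering round at rate $p_\ell$ with the candidates $(C,v_C,\tau_\ell(f_C))$, where
$$\tau_\ell(f)=2h+\frac{f}{WR_\ell^{1/3}}+\frac{p_\ell f}{R_\ell}.$$

**Final step.** Draw one partition of $Y$ from Lemma 5 with $R=1$. For each part $P$ meeting $V_j$, fix $x_P\in P\cap V_j$ and assign all of $P\cap U$ to $\phi(x_P)$. This facility costs less than $2W$ and is within distance $4$ of those points.

**Privacy and time.** By Lemma 4(a) and composition, each run is private with parameter $3\sum_\ell p_\ell\le\frac{\varepsilon}{20}\sum_{\ell\ge0}2^{-\ell/6}\le\varepsilon/2$. A run depends only on the clients in its class, so moving one client affects at most two runs. Hence $\psi$ is $\varepsilon$-DP. There are at most $n$ runs, each with $O(\log(mL/\varepsilon))$ rounds, and a cover consists of $O(2^{\sqrt L})$ partitions. The running time is therefore polynomial.

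## 4. Proof of the approximation ratio

Fix an optimal solution, and let $d_i$ be the connection cost of client $i$ in it. Fix a class $V_j$ that contains a client, since other classes cost nothing. We work in the units of its run and consider only its clients.

Call client $i$ *near* if $d_i\le1/2$. Let $I_c$ be the set of near clients served by $c$ in the optimum, and let $S=\{c:I_c\ne\emptyset\}\subseteq Y$. Put
$$\Phi=\sum_{c\in S}f_c+\sum_id_i.$$
By (2), $\Phi\ge1/2$.

In the original units, $c\in S$ implies $\frac12\cdot2^j\le\Delta(c)<\frac52\cdot2^j$. So each $c$ belongs to $S$ for at most three classes, and the quantities $\Phi$ sum over classes to at most $3\,\mathrm{OPT}$. **It therefore suffices to show that the run has expected cost $O(a\Phi)$.**

Let $u_\ell$ be the expected number of clients waiting at the start of round $\ell$, and put
$$T=\sum_{\ell=0}^{\ell_{\max}}R_\ell u_\ell.$$
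A client assigned in round $\ell$ travels at most $2R_\ell$. A client assigned in the final step travels at most $4$ and was waiting at the start of round $0$. So the expected connection cost is $O(T)$. By Lemma 4(c), genuine acceptances cost at most $2T$ in expectation. It remains to bound $T$, the spurious acceptances, and the facilities of the final step.

A client that is not near contributes at most $\sum_\ell R_\ell=O(1)=O(d_i)$ to $T$. We ignore such clients in the next two proofs.

**Lemma 6.** $\sum_{\ell\ge\ell^*}R_\ell u_\ell=O(\Phi)$.

*Proof.* Fix $c\in S$. Let $k=|I_c|$ and $r=(f_c+\sum_{i\in I_c}d_i)/k$. Let $\rho_c$ be the smallest fine scale $R_\ell$ such that, at the end of round $\ell$, an accepted facility lies within $2R_\ell$ of $c$. If there is no such scale, let $\rho_c=R_{\ell^*}$.

Consider a fine round with $R_\ell\ge8r$. The candidate centered at $c$ has threshold $\tau=p_\ell f_c/R_\ell\ge1$. By Markov's inequality, its ball contains at least $7k/8\ge7f_c/R_\ell$ clients of $I_c$. The number of these that are sampled is binomial with mean at least $7\tau$. By Chebyshev's inequality, it is at least $\tau$ with probability at least $1/2$.

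Suppose this happens. When the candidate is examined, either one of those clients is already assigned or the candidate is accepted. In both cases $\rho_c\le R_\ell$. The samples in different rounds are independent, and the scales grow by a factor $\sqrt2<2$. Summing a geometric series gives
$$\mathbb E\rho_c=O(r+1/m).$$

Now suppose $i\in I_c$ is waiting at the start of round $\ell\ge\ell^*$. Then $R_\ell\le\sqrt2(2\rho_c+d_i)$. Otherwise $R_{\ell+1}>2\rho_c+d_i$, and $x_i$ would have been assigned by the end of the fine round $\ell+1$. So $i$ contributes $O(\mathbb E\rho_c+d_i)$ to the sum. Adding over all near clients gives $O(\Phi+1)=O(\Phi)$. ∎

**Lemma 7.** $T=O(a\Phi)$.

*Proof.* Fix $c\in S$, and let $u_{\ell,c}$ be the contribution of $I_c$ to $u_\ell$. Consider a coarse round $\ell\ge1$. Its cover is independent of the set of waiting clients.

Let $I$ be the set of waiting $i\in I_c$ with $c,x_i\in C(c)$. By (C3), the expected number of other waiting clients of $I_c$ is at most $0.1u_{\ell,c}+b_{\ell,c}$, where
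$$b_{\ell,c}=|\{i\in I_c:d_i>R_\ell/(8a)\}|.$$
If $I\ne\emptyset$, then $C(c)$ contains $c$, so its threshold is at most $\tau_\ell(f_c)$. Lemma 4(b) gives
$$u_{\ell-1,c}\le0.6\,u_{\ell,c}+b_{\ell,c}+\tau_\ell(f_c)/p_\ell.$$
Multiply by $R_{\ell-1}=\sqrt2R_\ell$ and sum over $1\le\ell\le\ell^*$. Since $0.6\sqrt2<1$,
$$\sum_{\ell<\ell^*}R_\ell u_{\ell,c}=O\Big(R_{\ell^*}u_{\ell^*,c}+\sum_{\ell\le\ell^*}R_\ell b_{\ell,c}+\sum_{\ell\le\ell^*}\frac{R_\ell\tau_\ell(f_c)}{p_\ell}\Big).$$
The first term sums over $c$ to $O(\Phi)$ by Lemma 6. The second is $O(a\sum_{i\in I_c}d_i)$, by a geometric series. The third equals
$$\sum_{\ell\le\ell^*}\Big(\frac{120hR_\ell^{2/3}}{\varepsilon}+\frac{60f_cR_\ell^{1/3}}{\varepsilon W}+f_c\Big)=O\Big(\frac h\varepsilon+\frac{f_c}{\varepsilon W}+\ell^*f_c\Big),$$
which is $O(af_c)$ by (1) and (2). ∎

**Lemma 8.** *The facilities that clients use through spurious acceptances or through the final step have expected total cost $O(a\Phi)$.*

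*Proof.* *Fine rounds.* The candidate centered at $v$ has threshold $\tau=p_\ell f_v/R_\ell\ge4L$. Its expected spurious cost is at most
$$f_v2^{-\tau/2}=\frac{R_\ell}{p_\ell}\,\tau2^{-\tau/2}\le\frac{R_\ell}{p_\ell}\cdot4\cdot2^{-\tau/4}\le\frac{2R_\ell}{np_\ell}.$$
The numbers $R_\ell/p_\ell$ are at most $1$ and decrease geometrically in $\ell$. So the total over all $v$ and all fine rounds is $O(1)=O(\Phi)$.

*Coarse rounds.* A member of the cover in round $\ell$ can serve a client only if it contains a client waiting at the start of that round. Let $M_\ell$ be the expected number of such members. We claim that
$$WR_\ell M_\ell=O(2^ha\Phi).\tag{3}$$
If $W=1$, then (C2) gives $M_\ell\le2^{h+1}u_\ell$, and (3) follows from Lemma 7.

If $W>1$, put $\rho=R_\ell W/(8a)$. Then $\rho\le R_\ell/8$ and $8L\rho/R_\ell\le\log a$. By Lemma 5, each ball $B(c,\rho)$ with $c\in S$ meets at most $a$ parts of a single partition in expectation. At most $\sum_id_i/\rho$ clients lie outside these balls. So in one partition the expected number of parts containing clients is at most
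$$a|S|+\frac{8a}{WR_\ell}\sum_id_i\le\frac{8a\Phi}{WR_\ell},\tag{4}$$
where we used (2). The cover has at most $2^{h+1}$ partitions, which proves (3).

Conditional on the past and the cover, the expected spurious cost of a member $C$ is at most
$$f_C\cdot2^{-h}\cdot2^{-f_C/(2WR_\ell^{1/3})}=O(2^{-h}WR_\ell^2).$$
Here we used $2^{-z}=O(z^{-6})$ and $f_C\ge W/2$. By (3), round $\ell$ contributes $O(R_\ell a\Phi)$. These contributions sum to $O(a\Phi)$.

*Final step.* Each part containing a waiting client costs less than $2W$. If $W=1$, the expected total is at most $2u_0\le2T$. If $W>1$, apply (4) at scale $1$. ∎

Lemmas 7 and 8 complete the proof of Theorem 1(1).

## 5. The matching lower bound

We prove Theorem 1(2). As in [Man], we use a packing argument [HT]. The new ingredient is to plant two clusters of different sizes in an expander. Short assignments are expensive for the small cluster, and long assignments are expensive for the large one.

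We use group privacy: if $X$ and $X'$ differ in $k$ clients, then
$$\Pr[\mathcal A(X)\in E]\le e^{k\varepsilon}\big(\Pr[\mathcal A(X')\in E]+k\delta\big).$$

Let $a,h,W$ be as in Section 3. We may assume that $a$ exceeds a large constant, so $\varepsilon=h/(aW)$. Since $h\le1+\sqrt L\le2\sqrt L$, we have $\delta\le\varepsilon e^{-h}$.

### Case 1: $a>n^{1/10}$

Here $L/\log a=O(1)$, so $a=O(\varepsilon^{-1/2})$. The required bound is of the order proved in [EGLW]. We include a two-point instance.

Let $k=1+\lfloor1/(10\varepsilon)\rfloor$. Take points $u,v$ at distance $1$, with $f_u=0$ and $f_v=\sqrt k$. Compare the input with one client at $v$ and the input with $k$ clients at $v$. All other clients are at $u$. The optima are at most $1$ and $\sqrt k$, respectively.

If $\Pr[\psi(v)=v]\ge1/2$ on the first input, the ratio is at least $\sqrt k/2$. Otherwise, group privacy gives $\Pr[\psi(v)=v]\le0.7$ on the second input, and the ratio is at least $0.3\sqrt k$.

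### Case 2: $a\le n^{1/10}$

Now $n$ is large. Take a constant-degree regular graph on $N$ vertices, with $n/2\le N\le n$, whose random walk has all nontrivial eigenvalues in $[-1/2,1/2]$. A fixed power of the Margulis–Gabber–Galil expander on $\lfloor\sqrt n\rfloor^2$ vertices will do [HLW]. Use its shortest-path metric, and give every facility cost $f=WL$. Choose $r=\Omega(L)$ such that every ball of radius $r$ has at most $\sqrt N$ vertices.

A *$(k,s)$-cluster* consists of the endpoints of $k$ independent $s$-step walks from a common uniformly random center. For two of its clients $x,x'$ and a set $B$ of density $\beta$, the eigenvalue bound gives
$$\Pr[x,x'\in B]\le\beta^2+4^{-s}\beta(1-\beta).\tag{5}$$
So the fraction of the cluster lying in $B$ has variance at most $(1/k+4^{-s})/4$. If $\beta\ge1/2$, Chebyshev's inequality gives
$$\Pr[\text{fewer than }k/4\text{ of the clients lie in }B]\le4/k+4^{1-s}.\tag{6}$$

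The random input $X$ contains a $(k_1,s_1)$-cluster and an independent $(k_2,s_2)$-cluster, where
$$k_1=\lfloor a/20\rfloor,\quad s_1=\lceil h+\log a\rceil,\qquad k_2=\lfloor aW/20\rfloor,\quad s_2=\begin{cases}\lceil h\rceil+1&\text{if }a\le L,\\0&\text{if }a>L.\end{cases}$$
All other clients sit at a fixed vertex $z$. Note that $k_1+k_2\le h/(10\varepsilon)\le m$.

We have $k_1s_1=O(L+a\log a)=O(WL)$ and $s_2\le4L/a$. Opening the two centers and $z$ therefore shows that $\mathrm{OPT}=O(WL)$.

Call $\psi$ *expensive* for $X$ if it uses at least $k_1/4$ facilities or sends at least $k_2/4$ clients farther than $r$. In either case it costs $\Omega(aWL)$. Otherwise call it *cheap*.

**Claim.** *Every fixed $\psi$ is cheap for $X$ with probability at most $2^{-h/2}$.*

*Proof.* Let $A=\{x:d(x,\psi(x))\le r\}$. A *collision* is a pair of clients of the first cluster that lie in $A$ and share a facility. Each set $A\cap\psi^{-1}(v)$ has density at most $N^{-1/2}$. Summing (5) over these sets and over pairs of clients,
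$$\Pr[\text{collision}]\le k_1^2\big(N^{-1/2}+4^{-s_1}\big)\le\tfrac14\,2^{-h/2}.$$
The last step uses $a\le n^{1/10}$, $h\le2\sqrt L$ and $n$ large.

Suppose $W=1$, so that $k_1=k_2$. At least half of the first cluster lies in $A$, or at least half lies outside $A$. In both cases $\psi$ is expensive unless there is a collision.

Suppose $W>1$. Then $h\le1+\log a$, so $4/k_2\le4/k_1\le\frac14\,2^{-h/2}$ for large $a$. There are three cases.

* If $|A|\ge N/2$, a cheap $\psi$ has a collision or has fewer than $k_1/4$ clients of the first cluster in $A$. By (6), this has probability at most $\frac34\,2^{-h/2}$.
* If $|A|<N/2$ and $a\le L$, apply (6) to the second cluster and the complement of $A$. The probability that $\psi$ is cheap is at most $4/k_2+4^{-h}\le2^{-h/2}$.
* If $|A|<N/2$ and $a>L$, the second cluster sits at a single uniform vertex. So $\psi$ is cheap with probability at most $1/2$. This is at most $2^{-h/2}$ because $h<2$. ∎

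Let $X_0$ have all its clients at $z$. The output $\mathcal A(X_0)$ is independent of $X$. Apply group privacy to each $X$ and average. By the claim,
$$\Pr[\mathcal A(X)\text{ is cheap for }X]\le e^{h/10}\Big(2^{-h/2}+\frac h{10}e^{-h}\Big)\le0.9,$$
since $h\ge1$. The expected cost is thus $\Omega(aWL)$, and the ratio is $\Omega(a)$. This proves Theorem 1. ∎

## 6. Euclidean metrics and joint privacy

### 6.1 The upper bound in Theorem 2

When $W=1$, the analysis in Sections 3 and 4 uses only (1) and the properties (C1)–(C3) of the covers. So it suffices to construct covers with smaller overlap. The gain is of the same kind as in Euclidean locality-sensitive hashing [AI].

By the Johnson–Lindenstrauss lemma [JL], applied to the public set $V$, we may assume $V\subset\mathbb R^D$ with $D=O(L)$, at the loss of a factor $2$. Set
$$a=(L/\varepsilon)^{1/3},\qquad W=1,\qquad h=4+3D/a^2.$$
For $\varepsilon\ge L^{-1/3}$ these values satisfy (1).

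Given $Y$ and $R$, let $Q_x$ be the Gaussian density with mean $x$ and covariance $\sigma^2I$, where $\sigma=R/(10\sqrt D)$. Let $\bar Q$ be the average of $Q_x$ over $x\in Y$. Draw $4|Y|$ independent pairs $(z,t)$, with $z\sim\bar Q$ and $t$ independent and uniform in $[0,|Y|]$. Each pair defines the set
$$\{x\in Y:\ \|x-z\|\le R,\ \ t\,\bar Q(z)\le2^{h-1}Q_x(z)\}.$$
The cover consists of those sets that are nonempty.

Property (C1) is clear. A point belongs to a given set with probability at most $2^{h-1}/|Y|$, which gives (C2).

For (C3), let $C(c)$ be the set of the first pair with $t\,\bar Q(z)\le Q_c(z)$. Since $Q_c\le|Y|\bar Q$, each pair qualifies with probability exactly $1/|Y|$, and a qualifying $z$ has density $Q_c$. Let $\|x-c\|\le R/(8a)$, and put $s=\|x-c\|^2/\sigma^2\le2D/a^2$. Then $c,x\in C(c)$ unless one of the following happens.

* No pair qualifies. This has probability at most $e^{-4}<0.02$.
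* $\|z-c\|>R/2$. By Markov's inequality for $\|z-c\|^2$, this has probability at most $0.04$.
* $\ln(Q_c(z)/Q_x(z))>(h-1)\ln2$. The left side is Gaussian with mean $s/2$ and variance $s$. The right side is at least $s+2\ge s/2+2\sqrt s$. So this has probability less than $0.03$.

This proves (C3), and hence the ratio $O((L/\varepsilon)^{1/3})$. ∎

### 6.2 The lower bounds in Theorems 2 and 3(1)

Let $H$ be the Hamming distance on the cube of dimension $D=\lfloor\log n\rfloor$. For $q\in\{1,2\}$, use the metric $H^{1/q}$, which is Euclidean for $q=2$. Give every facility cost $f=D^{1/q}$. Let
$$m=\big\lfloor c\min\{(L/\varepsilon)^{1/(q+1)},\ (L/\log L)^{1/q}\}\big\rfloor$$
for a small constant $c$. We show that every jointly $\varepsilon$-DP algorithm has ratio at least $m/16$. This gives both bounds, since for $q=2$ and $\varepsilon\ge L^{-1/3}$ the first term of the minimum is at most $L^{4/9}$. We may assume $m\ge2$.

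Choose a uniform center. Obtain each client by flipping each coordinate of the center independently with probability $\gamma=m^{-q}$. Then $\mathbb E\,\mathrm{OPT}\le f+m(\gamma D)^{1/q}=2f$.

For $i\ne k$, let $E_{ik}$ be the event $H(y_i,x_k)\le H(y_i,x_i)\le D/4$. First suppose that $y_i$ is computed after all clients other than $i$ are moved to a fixed point. Given $x_i$ and $y_i$, the point $x_k$ is then obtained from $x_i$ by independent flips of probability $\gamma'=2\gamma(1-\gamma)\ge\gamma$. If $H(y_i,x_i)\le D/4$, then
$$\mathbb E\big[2^{H(y_i,x_i)-H(y_i,x_k)}\mid x_i,y_i\big]\le(1+\gamma')^{D/4}(1-\gamma'/2)^{3D/4}\le e^{-\gamma D/8}.$$
By Markov's inequality and group privacy for $y_i$, the actual algorithm has
$$\Pr[E_{ik}]\le e^{\varepsilon m-\gamma D/8}\le\frac1{2m^2}.$$

So with probability at least $1/2$, no $E_{ik}$ occurs. In that case the clients with $H(y_i,x_i)\le D/4$ use pairwise distinct facilities, and every other client travels at least $f/4$. The expected cost is therefore at least $mf/8$. ∎

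## 7. A lower bound for large $\delta$

We prove Theorem 3(2) by the fingerprinting method [BUV], with a prior similar to that of Peter, Tsfadia and Ullman [PTU]. An accurate facility must be correlated with some client. Privacy forces that client to be the one using it, and then prevents anyone else from sharing it.

Work on $\{\pm1\}^D$. Put $\gamma=1/m$, $s=\gamma D$ and $\delta=1/(32m)$. We may assume that $m$ exceeds a large constant. For small enough $c$, the hypothesis on $m$ gives
$$\sqrt s\ge16m\varepsilon,\qquad s\ge2000\ln(2m).\tag{7}$$

**The input.** Let $b=1-\gamma$. Draw $\theta_1,\dots,\theta_D$ independently from the following law. It has density $\gamma/(1-t^2)$ on $(-b,b)$, of total mass $\nu=\gamma\ln(2m-1)\le0.01$. The remaining mass is split equally between $b$ and $-b$. Then $\mathbb E(1-\theta_j^2)\le4\gamma$.

Given $\theta$, draw all coordinates $x_{kj}\in\{\pm1\}$ independently with means $\theta_j$. Let $\sigma=\operatorname{sign}\theta$. Then $\mathbb EH(x_k,\sigma)\le2s$, so $\mathbb E\,\mathrm{OPT}\le3D$.

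Suppose for contradiction that the expected cost is at most $\kappa mD$, where $\kappa=10^{-4}$. Call a client *alone* if no other client uses its facility. By averaging, some client $i$ satisfies
$$\mathbb EH(x_i,y_i)\le\kappa D,\qquad\Pr[i\text{ is alone}]\le\kappa.\tag{8}$$
Define
$$Z(y,x)=\sum_{j:\,|\theta_j|<b}y_j(x_j-\theta_j),\qquad G_k=\sum_j|x_{kj}-\theta_j|.$$
Then $|Z(y,x_k)|\le G_k$. Given $\theta_j$, both $|x_{kj}-\theta_j|$ and its square have mean $1-\theta_j^2$. Hence $\mathbb EG_k\le4s$ and $\mathbb EG_k^2\le16s^2+4s\le25s^2$.

**Step 1: $y_i$ is correlated with the clients.** Let $g_j(t)=\mathbb E[y_{ij}\mid\theta_j=t]$, which is a polynomial in $t$. Differentiating the product $\prod_k\frac{1+tx_{kj}}2$ gives
$$(1-t^2)g_j'(t)=\mathbb E\Big[y_{ij}\sum_k(x_{kj}-t)\ \Big|\ \theta_j=t\Big].$$
Integrating against the density of $\theta_j$ and summing over $j$,
$$\sum_k\mathbb EZ(y_i,x_k)=\gamma\Gamma,\qquad\text{where }\Gamma=\sum_j\big(g_j(b)-g_j(-b)\big).$$
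By (8) and the triangle inequality,
$$(1-2\kappa-4\gamma)D\le\mathbb E\langle y_i,\sigma\rangle\le\tfrac{1-\nu}2\,\Gamma+\nu D.$$
So $\Gamma\ge D$, and $\sum_k\mathbb EZ(y_i,x_k)\ge s$.

**Step 2: at least half of this correlation is with $x_i$.** Fix $k\ne i$, and let $y'$ be the output when $x_k$ is replaced by a fixed point. Given $\theta$, this output is independent of $x_k$. Thus $\mathbb EZ(y_i',x_k)=0$ and $\mathbb EZ(y_i',x_k)^2\le4s$.

Condition on $(\theta,X)$, apply joint privacy to the positive and negative parts of $Z(\cdot,x_k)$, and average. This gives
$$\mathbb EZ(y_i,x_k)\le(e^\varepsilon-1)\,\mathbb E|Z(y_i',x_k)|+2\delta\,\mathbb EG_k\le4\varepsilon\sqrt s+8\delta s.$$
By (7), the sum over $k\ne i$ is at most $s/2$. Therefore
$$\mathbb EZ(y_i,x_i)\ge s/2.\tag{9}$$

**Step 3: a shared facility cannot be so correlated with $x_i$.** If $i$ is not alone, then $y_i=y_k$ for some $k\ne i$. Hence
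$$Z(y_i,x_i)\le G_i\,\mathbf 1[i\text{ is alone}]+\max_{k\ne i}|Z(y_k,x_i)|.$$
By (8) and the Cauchy–Schwarz inequality, the first term has mean at most $0.05s$.

For the second term, now let $y'$ be the output when $x_i$ is replaced by a fixed point. For $\lambda=\pm1/100$, the inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives
$$\mathbb E\big[e^{\lambda Z(y_k',x_i)}\mid\theta,y'\big]\le\exp\Big(\lambda^2\sum_j(1-\theta_j^2)\Big).$$
Sum over $k$ and both signs, apply Jensen's inequality, and average. We obtain
$$\mathbb E\max_{k\ne i}|Z(y_k',x_i)|\le100\ln(2m)+s/25.$$
Joint privacy, applied conditionally on $(\theta,X)$, then yields
$$\mathbb E\max_{k\ne i}|Z(y_k,x_i)|\le e\big(100\ln(2m)+s/25\big)+4\delta s\le0.4s,$$
by (7). So $\mathbb EZ(y_i,x_i)\le0.45s$, which contradicts (9).

The expected cost therefore exceeds $\kappa mD$, and the ratio is at least $\kappa m/3$. ∎

## 8. What remains open

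For constant $\varepsilon$, the optimal ratio is $\Theta(\sqrt{\log n})$ whenever $\delta\le e^{-C\sqrt{\log n}}$, for a suitable constant $C$. When $\delta$ is as large as $\log^{-C}n$, our bounds place it between $\Omega(\log^{1/3}n)$ and $O(\log^{1/2}n)$. We do not know the exponent in that range.
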